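\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{remark*}{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\S{\mathbb S}
\def\CP{\mathbb{CP}}
\def\eps{\varepsilon}
\def\ada{A\wedge dA^{n-1}}
\def\H{\mathcal H}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}

\title[The first eigenvalue of the Finsler--Laplacian]{The first eigenvalue of the Finsler--Laplacian in positive flag curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

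\begin{document}

\begin{abstract}
Barthelm\'e found that the first eigenvalue of his Finsler--Laplace operator is $8\pi/\vol$ for Katok--Ziller metrics on the $2$-sphere. We show that this is the equality case of an inequality, $\lambda_1\geq 8\pi/\vol$, valid for every Finsler $2$-sphere of constant flag curvature and more generally for every Wiedersehen $2$-sphere. The bound is an eigenvalue of multiplicity at least two only for Katok--Ziller metrics. We also compute $\lambda_1$ for all Katok--Ziller spheres, and show that the comparison with them fails in higher dimensions. Finally, we prove a sharp Lichnerowicz--Obata theorem for reversible Finsler surfaces.
\end{abstract}

\maketitle

\section{Introduction}

In Riemannian geometry, the round sphere is the extremal case of two classical estimates for the first eigenvalue of the Laplacian: the lower bound of Lichnerowicz in terms of curvature, and the upper bound $\lambda_1\leq 8\pi/\vol(\S^2)$ of Hersch \cite{Her}. Finsler geometry has no single model sphere. The metrics of flag curvature $1$ on $\S^2$ already form an infinite-dimensional family \cite{Bry02}, whose best known members are the Katok--Ziller metrics $F_\eps$, $0\leq\eps<1$.

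In \cite{Bar}, Barthelm\'e associated with a Finsler metric $F$ a linear Laplace operator $\Delta^F$, symmetric with respect to a multiple $\Omega^F$ of the Holmes--Thompson volume. His Theorem B states that
\begin{equation}\label{eq:barthelme}
 \lambda_1(F_\eps)=2-2\eps^2=\frac{8\pi}{\vol_\Omega(\S^2)}.
\end{equation}
The proof computes the operator in coordinates, and recognizes the lowest eigenvalue by perturbing from $\eps=0$. In view of Hersch's theorem, he asked whether this value is also the Finsler maximum \cite{BarT}, but he and Colbois later showed that $\lambda_1\vol_\Omega$ is unbounded \cite{BC}. Our main purpose is to show that, in constant curvature, \eqref{eq:barthelme} is the \emph{minimum}.

\subsection{The two-sphere}

We call a Finsler metric on $\S^n$ \emph{Wiedersehen} if, for each $x$, the unit speed geodesics leaving $x$ are minimizing on $[0,\pi]$ and all reach the same point $\psi(x)$ at time $\pi$. We call $\psi$ the \emph{antipodal map}; it need not be an involution. Every metric of constant flag curvature $1$ on $\S^n$ is Wiedersehen (see \cite[Section 2]{BFIMZ}). There are many other examples, such as those of Section \ref{sec:projective}.

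\begin{thmintro}\label{thm:A}
Let $F$ be a Wiedersehen metric on $\S^2$, for instance any metric of constant flag curvature $1$. Then $\vol_\Omega(\S^2)\geq4\pi$ and
\[
 \lambda_2(F)\geq\lambda_1(F)\geq\frac{8\pi}{\vol_\Omega(\S^2)}.
\]
Furthermore:
\begin{enumerate}
\item[(i)] $\lambda_2=8\pi/\vol_\Omega(\S^2)$ if and only if $F$ is isometric to some $F_\eps$, $0\leq\eps<1$.
\item[(ii)] If $\vol_\Omega(\S^2)>4\pi$, then (i) holds with $\lambda_1$ in place of $\lambda_2$.
\item[(iii)] There are metrics of constant flag curvature $1$, with volume $4\pi$ and $\lambda_1=2$, which are not isometric to any $F_\eps$.
\end{enumerate}
\end{thmintro}

No reversibility, symmetry or closeness to the round metric is assumed. When $F$ is Riemannian, the inequality forces equality in Hersch's theorem, so $F$ is round. This recovers Green's theorem on Wiedersehen surfaces \cite{Gre}.

\subsection{Higher dimensions}

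Write $\R^{n+1}=\C^k$ or $\C^k\times\R$, with coordinates $z_j=|z_j|e^{i\theta_j}$ on $\C^k$. Up to isometry, a Katok--Ziller metric on $\S^n$ is the deformation of the round metric by a Killing field $W=\sum a_j\partial_{\theta_j}$ with $0\leq a_j<1$. These are all the Randers spheres of flag curvature $1$ \cite{BRS}. We extend \eqref{eq:barthelme} to the whole family.

\begin{thmintro}\label{thm:B}
Let $F$ be the Katok--Ziller metric on $\S^n$ defined by $W$, let $F_0$ be the round metric and let $\eps=\max a_j$. Then
\[
 \lambda_1(F)=n(1-\eps^2),\qquad \vol_\Omega(\S^n,F)=\frac{\vol_\Omega(\S^n,F_0)}{\prod_j(1-a_j^2)}.
\]
If $\eps>0$, the first eigenspace is spanned by the $\re z_j$ and $\im z_j$ such that $a_j=\eps$.
\end{thmintro}

We will see that the inequality of Theorem \ref{thm:A} can be written $\lambda_1(F)\geq\lambda_1(F')$, where $F'$ is a Katok--Ziller metric with the same antipodal map as $F$. This statement makes sense in any dimension, but it fails there, even up to a constant factor.

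\begin{thmintro}\label{thm:C}
Let $\eta>0$. For every $n\geq3$, there are a Wiedersehen metric $F$ and a Katok--Ziller metric $F'$ on $\S^n$, with the same antipodal map, such that
\[
 \lambda_1(F)<\eta\,\lambda_1(F').
\]
If $n$ is large enough in terms of $\eta$, then $F$ can be chosen of constant flag curvature $1$.
\end{thmintro}

\subsection{Lower curvature bounds}

For reversible metrics, a lower bound on the curvature is enough.

\begin{thmintro}\label{thm:D}
Let $F$ be a reversible Finsler metric of flag curvature at least $1$ on a closed $n$-manifold.
\begin{enumerate}
\item[(i)] If $n=2$, then $\lambda_1(F)\geq2$, with equality only for the round unit sphere.
\item[(ii)] If $n=3$ or $4$, the logarithmic Brunn--Minkowski inequality for origin-symmetric convex bodies of $\R^n$ implies that $\lambda_1(F)\geq n$.
\end{enumerate}
\end{thmintro}

The logarithmic Brunn--Minkowski inequality is proved in the plane in \cite{BLYZ}, and a proof in all dimensions is presented in the preprint \cite{OAI}. We state (ii) as an implication so as not to depend on that preprint.

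Lichnerowicz-type bounds are known for Shen's non-linear Laplacian, under hypotheses on the weighted Ricci curvature (see \cite{WX,YH}). In the linear setting, \cite{HZZ} gives estimates on Berwald manifolds, and \cite{DGT} gives a Hersch-type upper bound for a different operator.

\begin{remark*}
Three questions remain open here. We do not determine the smallest dimension in which the comparison with Katok--Ziller metrics fails in constant curvature. We do not know whether Theorem \ref{thm:D} holds for $n\geq5$. Nor do we know whether it has a non-reversible version with the $F_\eps$ as extremals.
\end{remark*}

\subsection{Structure of this paper}

Section \ref{sec:wiedersehen} contains an estimate for the eigenfunctions of the antipodal map. In Section \ref{sec:S2} we combine it with the topology of nodal lines to prove Theorem \ref{thm:A}, apart from (iii). Theorem \ref{thm:B} is proved in Section \ref{sec:KZ}. Section \ref{sec:examples} builds the examples for Theorem \ref{thm:C} and Theorem \ref{thm:A}(iii). The last section derives Theorem \ref{thm:D} from a Bochner formula.

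\subsection{Notations}

Manifolds are closed, connected and of dimension $n\geq2$. Finsler metrics are smooth and strongly convex. We identify the homogenized bundle $HM$ with the unit tangent bundle, and view functions on $M$ as functions on $HM$. The Hilbert form is $A=p_i\,dx^i$, where $p_i=\partial F/\partial v^i$. Its Reeb field $X$ generates the geodesic flow $\varphi^t$.

Let $\mu$ be the flow-invariant probability measure proportional to $\ada$, and let $\mu_x$ be its conditional probability on $H_xM$, i.e., the normalized angle measure of \cite{Bar}. We write $\|\cdot\|$ for the norm of $L^2(\mu)$. The volume $\Omega=\Omega^F$ is the push-forward of $|\ada|$ divided by the Euclidean volume of $\S^{n-1}$. The Finsler--Laplacian and its symbol are
\[
 \Delta^Ff(x)=n\int X^2f\,d\mu_x,\qquad \sigma_x(p)=n\int p(v)^2\,d\mu_x(v).
\]
By \cite{Bar}, $\Delta^F=\operatorname{div}_\Omega\circ\,\sigma\circ d$ is elliptic, its Rayleigh quotient is $n\|Xf\|^2/\|f\|^2$, and multiplication by a positive function conjugates it to a Schr\"odinger operator. The eigenvalues $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ of $-\Delta^F$ are repeated according to multiplicity.

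Let $W$ be a Killing field of a Finsler metric $F_*$, with $F_*(\pm W)<1$. The \emph{deformation of $F_*$ by $W$} is the metric $F$ whose unit spheres are those of $F_*$ translated by $W$. Its geodesics are the curves $e^{tW}\gamma(t)$, where $\gamma$ is a unit speed geodesic of $F_*$. It has constant flag curvature $1$ if $F_*$ does \cite{FM}. Identify the two unit bundles by $v\mapsto v+W$, and set $c(v)=p_iW^i$, where $p$ is computed for $F_*$. Then $A=A_*/(1+c)$, so
\begin{equation}\label{eq:zermelo}
 \ada=(1+c)^{-n}A_*\wedge dA_*^{n-1}.
\end{equation}
The metric $F_\eps$ is the deformation of the round $\S^2$ by $\eps\partial_\theta$.

\section{Wiedersehen metrics}\label{sec:wiedersehen}

This section collects the facts that hold in every dimension.

\subsection{The antipodal map}

Let $F$ be Wiedersehen. The map $\psi$ is smooth, has no fixed point, and satisfies $\gamma(t+\pi)=\psi(\gamma(t))$ along every unit speed geodesic. No geodesic minimizes beyond time $\pi$, so any two points are joined by a segment of length at most $\pi$. The map $\psi$ sends it to a minimizing segment of the same length. Hence $\psi$ is an isometry, as in \cite[Section 2]{BFIMZ}, and it commutes with $\Delta^F$.

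The deformation of $F$ by a Killing field $W$ is again Wiedersehen, with antipodal map $e^{\pi W}\psi$. Only minimality needs checking. If $e^{TW}\gamma(T)=e^{\pi W}\psi(x)$ with $\gamma(0)=x$ and $T<\pi$, follow $\gamma$ for time $T$ and then $-W$ for time $\pi-T$. This joins $x$ to $\psi(x)$ with $F$-length less than $\pi$, which is impossible.

\subsection{An estimate along geodesics}

Even when $F$ is not reversible, the angle measure is centered.

\begin{lem}\label{lem:centered}
For any Finsler metric and any $x$, we have $\int v\,d\mu_x(v)=0$.
\end{lem}

\begin{proof}
For $f,g\in C^\infty(M)$, Stokes' theorem gives
\[
 \int_{HM}g\,Xf\;\ada=\int_{HM}g\,df\wedge dA^{n-1}=\int_{HM}dg\wedge df\wedge A\wedge dA^{n-2}.
\]
Each monomial of the last form contains at least $n+1$ of the $dx^i$, so this form is zero. As $f$ and $g$ are arbitrary, the lemma follows.
\end{proof}

We now integrate a one-dimensional inequality over all geodesics, in the manner of Croke \cite{Cro}.

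\begin{prop}\label{prop:wirtinger}
Let $F$ be Wiedersehen, $a\in\R$, and let $f\in C^\infty(\S^n,\C)$ satisfy $f\circ\psi=-e^{i\pi a}f$. Then
\[
 \|Xf\|^2\geq(1-a^2)\|f\|^2,
\]
with equality if and only if $X^2f=2ia\,Xf-(1-a^2)f$.
\end{prop}

\begin{proof}
For $v\in H\S^n$, the function $u(t)=e^{-iat}f(\varphi^tv)$ satisfies $u(t+\pi)=-u(t)$. Its Fourier series has only odd frequencies, so $\int_0^\pi|u'|^2\geq\int_0^\pi|u|^2$, with equality if and only if $u''=-u$. Integrating in $v$ and using the invariance of $\mu$, we get $\|Xf-iaf\|^2\geq\|f\|^2$. By Lemma \ref{lem:centered}, $Xf$ is orthogonal to $f$, so the left-hand side is $\|Xf\|^2+a^2\|f\|^2$.
\end{proof}

\section{On the $2$-sphere}\label{sec:S2}

In this section $F$ is a Wiedersehen metric on $\S^2$. We first put $\psi$ in normal form, following \cite{BFIMZ}. It belongs to the isometry group of the symbol metric, which is compact. By uniformization, this group is smoothly conjugate to a subgroup of $O(3)$. As $\psi$ has no fixed point, there are spherical coordinates and a number $\eps\in[0,1)$ such that
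\begin{equation}\label{eq:psi}
 \psi(\phi,\theta)=\big(\pi-\phi,\ \theta+\pi(1+\eps)\big).
\end{equation}
This is also the antipodal map of $F_\eps$. We denote the poles by $N$ and $S$.

\subsection{The volume}

\begin{prop}\label{prop:area}
We have $\vol_\Omega(\S^2)=4\pi/(1-\eps^2)$.
\end{prop}

\begin{rem}
In constant curvature this also follows from \cite{BFIMZ}, where the geodesic flow is shown to be conjugate to that of $F_\eps$. The shortest closed geodesic then has length $\ell=2\pi/(1+\eps)$, and Theorem \ref{thm:A} reads $\lambda_1\geq8\pi(\ell-\pi)/\ell^2$.
\end{rem}

\begin{proof}
Let $U=\S^2\smallsetminus\{N,S\}$. The distances $r_N=d(N,\cdot)$ and $r_S=d(S,\cdot)$ are smooth on $U$. For $x\in U$, let $v_N(x)$ and $v_S(x)$ be the terminal velocities of the minimizing geodesics from $N$ and from $S$. The corresponding covectors are $dr_N$ and $dr_S$. The two vectors are distinct because $d(N,S)=d(S,N)=\pi$. A geodesic through a pole meets a pole at intervals of $\pi$, so these are the only unit vectors at $x$ whose geodesics meet the poles.

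They cut $H_xM$ into two open arcs. As $x$ varies, the arcs sweep out two connected, flow-invariant open sets $H^+$ and $H^-$. By \eqref{eq:psi}, the continuous function $\frac1\pi\int_0^\pi X\theta\circ\varphi^t\,dt$ takes its values in $1+\eps+2\Z$. It is therefore a constant $k_\pm$ on $H^\pm$.

Let $V_\pm$ be the volume of $H^\pm$ for $A\wedge dA$. The function $X\theta$ is integrable, since it grows at most like the inverse of the distance to the poles. By invariance,
\[
 k_\pm V_\pm=\int_{H^\pm}X\theta\;A\wedge dA=\int_{H^\pm}d\theta\wedge dp_i\wedge dx^i.
\]
We integrate the $dp_i$ along the arcs, which have the same endpoints in opposite order. The two integrals become $\pm\int_Ud\theta\wedge d(r_S-r_N)$, with opposite signs. The function $r_S-r_N$ tends to $\pi$ at $N$ and to $-\pi$ at $S$. By Stokes' theorem, after exchanging the labels if necessary,
\[
 k_\pm V_\pm=\pm4\pi^2.
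\]
In particular $k_-<0<k_+$. Two minimizing geodesics from $x$ to $\psi(x)$, one from each family, form a Jordan curve in $U$. Its winding number is at most $1$ in absolute value, so $k_+-k_-\leq2$. Hence $k_\pm=\eps\pm1$, and
\[
 \vol_\Omega(\S^2)=\frac{V_++V_-}{2\pi}=\frac{2\pi}{1+\eps}+\frac{2\pi}{1-\eps}.\qedhere
\]
\end{proof}

\subsection{First eigenfunctions}

Proposition \ref{prop:wirtinger} is useless when the eigenvalue of $\psi$ is close to $1$. The point of this subsection is to determine which eigenvalues of $\psi$ can occur in the real eigenspace $E_1$ of $\lambda_1$.

We use Cheng's description of nodal lines \cite{Che}: \emph{if $f\in E_1$ is non-zero, then $0$ is a regular value of $f$ and $f^{-1}(0)$ is a single circle.} His argument applies to Schr\"odinger operators, hence to $\Delta^F$. Indeed, $f$ has two nodal domains by Courant's theorem. Around a singular zero there would be at least four sectors of alternating signs, and a path in $\{f>0\}$ joining two positive sectors would disconnect $\{f<0\}$.

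For a complex function $f$ and $\tau\in\R$, we set $f_\tau=\re(e^{-i\tau}f)$.

\begin{lem}\label{lem:zeros}
If $\re f$ and $\im f$ are linearly independent elements of $E_1$, then $f$ has exactly two zeros, and $df$ is invertible at both.
\end{lem}

\begin{proof}
Every $f_\tau$ has $0$ as a regular value. Hence $df$ is invertible at each zero of $f$, and the $1$-form $\im(\bar f\,df)$ has a zero of index $+1$ there. If $f(x)=\rho e^{i\tau}$ with $\rho>0$, then $f_{\tau+\pi/2}(x)=0$, and the form equals $\rho\,df_{\tau+\pi/2}\neq0$ at $x$. The Poincar\'e--Hopf theorem concludes.
\end{proof}

\begin{prop}\label{prop:characters}
Every eigenvalue of $\psi$ on $E_1\otimes\C$ is equal to $-1$ or to $-e^{\pm i\pi\eps}$.
\end{prop}

\begin{proof}
Let $f\circ\psi=\chi f$ with $f\neq0$; then $|\chi|=1$. If $\chi=1$, we may take $f$ real. Then $\psi$ preserves the closed disc $\{f\geq0\}$ and has a fixed point by Brouwer's theorem, a contradiction.

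Suppose that $\chi$ is not real. Then $\re f$ and $\im f$ are independent, and $\psi$ exchanges the two zeros of $f$. These are fixed by the rotation $\psi^2$, which is not the identity since $\chi^2\neq1$. So the zeros are the poles, and $f/|f|$ has degree $\pm1$ on the equator. Write it as $e^{i(\pm\theta+h(\theta))}$ with $h$ periodic. By \eqref{eq:psi},
\[
 \chi=e^{\pm i\pi(1+\eps)}\,e^{i(h(\theta+\pi(1+\eps))-h(\theta))}.
\]
The difference in the last exponent is constant, by continuity, and has mean zero. Hence $\chi=-e^{\pm i\pi\eps}$.
\end{proof}

We apply Proposition \ref{prop:wirtinger}, with $a=0$ or $a=\pm\eps$, to an eigenvector of $\psi$ in $E_1\otimes\C$. Together with Proposition \ref{prop:area}, it gives the inequality of Theorem \ref{thm:A}:
\[
 \lambda_1\geq2(1-\eps^2)=\frac{8\pi}{\vol_\Omega(\S^2)}.
\]

\subsection{The equality case}

We now prove Theorem \ref{thm:A}(i) and (ii). For $F_\eps$, the real and imaginary parts of $\sin\phi\,e^{i\theta}$ are eigenfunctions for $2(1-\eps^2)$, by \cite{Bar} or \eqref{eq:linear} below. So $\lambda_1=\lambda_2=2(1-\eps^2)$.

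Conversely, assume that $\lambda_1=2(1-\eps^2)$, and that $\eps>0$ or $\dim E_1\geq2$. If $\eps>0$, Proposition \ref{prop:wirtinger} excludes the eigenvalue $-1$ in Proposition \ref{prop:characters}. If $\eps=0$, then $\psi$ acts on $E_1$ as $-\id$. In both cases there is an $f$, with independent real and imaginary parts in $E_1$, such that $f\circ\psi=-e^{i\pi\eps}f$. It realizes equality in Proposition \ref{prop:wirtinger}. So $f$ sends each unit speed geodesic to a solution of
\begin{equation}\label{eq:ode}
 z''=a(z,z'),\qquad\text{where } a(z,u)=2i\eps u-(1-\eps^2)z.
\end{equation}
These solutions are the curves
\begin{equation}\label{eq:solutions}
 z(t)=c_+e^{i(\eps+1)t}+c_-e^{i(\eps-1)t}.
\end{equation}
We will show that $f$ is the projection of a Katok--Ziller sphere to its equatorial plane.

\begin{claim}
Each $f_\tau$ has exactly two critical points, a non-degenerate maximum $x_\tau$ and a non-degenerate minimum.
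\end{claim}

\begin{proof}
Let $x$ be a critical point. Then $f_\tau(x)\neq0$; say $f_\tau(x)>0$. For a unit vector $v$ at $x$ we have $X^2f_\tau(v)=\Hess f_\tau(v,v)$, so \eqref{eq:ode} gives
\[
 -\Hess f_\tau(v,v)-2\eps\,df_{\tau+\pi/2}(v)-(1-\eps^2)f_\tau(x)=0.
\]
This conic contains a strictly convex closed curve, so it is an ellipse. The left-hand side is negative at the interior point $v=0$, so its quadratic part is positive definite. Thus all critical points are non-degenerate local extrema. There are exactly two, as the Euler characteristic is $2$.
\end{proof}

\begin{claim}
The set $\Gamma$ where $df$ is not invertible is a smooth Jordan curve. It is mapped diffeomorphically onto the boundary of a smooth compact convex domain $D$ with $0$ in its interior. Moreover $f(\S^2)\subset D$ and $f^{-1}(\partial D)=\Gamma$.
\end{claim}

\begin{proof}
First, $df$ never vanishes. If $df_x=0$, all geodesics from $x$ would be sent to the same solution of \eqref{eq:ode}. Then $f(\S^2)$ would have empty interior, contrary to Lemma \ref{lem:zeros}.

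By the previous claim, $\Gamma=\{x_\tau\}$ and $x_\tau$ depends smoothly on $\tau$. Differentiating $df_\tau(x_\tau)=0$ gives $\Hess f_\tau(x'_\tau,\cdot)=-df_{\tau+\pi/2}$, which is non-zero. Hence $x'_\tau\neq0$, and
\[
 \frac{d}{d\tau}f(x_\tau)=-\Hess f_\tau(x'_\tau,x'_\tau)\;ie^{i\tau}
\]
is a positive multiple of $ie^{i\tau}$. So $\tau\mapsto f(x_\tau)$ is an embedded convex curve, with support function $\max f_\tau>0$. The last two assertions hold because $x_\tau$ is the only maximum of $f_\tau$.
\end{proof}

\begin{claim}
We may assume that $D$ is the unit disc.
\end{claim}

\begin{proof}
Parametrize $\Gamma$ with unit $F$-speed, in the direction for which its image $y(s)$ turns counterclockwise. We first show that $y$ solves \eqref{eq:ode}.

Let $j$ be the gauge function of $D$, and set $G(z,u)=d^2j_z(u,u)+dj_z(a(z,u))$. Along a solution of \eqref{eq:ode} we have $(j\circ z)''=G(z,z')$. The function $j\circ f$ takes its maximum $1$ on $\Gamma$. Hence it equals $1+O(t^4)$ along a geodesic tangent to $\Gamma$ at $t=0$. The vanishing of the second and third derivatives means that, at every point $(y,y')$,
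\[
 G=0,\qquad G_z(y')+G_u(a)=0.
\]
Differentiating the first identity in $s$ and subtracting the second, we find $G_u(y''-a)=0$. Differentiating $j(y)=1$ twice and using $G=0$, we find $dj(y''-a)=0$, so $y''-a$ is a multiple of $y'$. Now, since $G=0$ and $dj(y)=1$,
\[
 G_u(y')=2\,d^2j(y',y')+dj(2i\eps y')=d^2j(y',y')+1-\eps^2>0.
\]
Therefore $y''=a(y,y')$, and $y$ is of the form \eqref{eq:solutions}.

If $\eps=0$, then $\partial D$ is an ellipse centered at $0$. We compose $f$ with a real linear map, which preserves \eqref{eq:ode}.

Let $\eps>0$. The argument of $y$ increases, so $|c_+|>|c_-|$, and the argument gains $\pi(1+\eps)$ in time $\pi$. If $c_-\neq0$, the maxima of $|y|$ occur exactly at intervals of $\pi$. The polar angles of the farthest points of $\partial D$ then form a coset of $\pi(1+\eps)\Z$. This coset must be invariant under translation by $2\pi$, which is impossible for $0<\eps<1$. So $c_-=0$, and we rescale $f$.
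\end{proof}

We can now finish the proof. Set $h=\pm\sqrt{1-|f|^2}$, with opposite signs on the two sides of $\Gamma$. At $x_\tau$, the kernel of $df$ is transverse to $\Gamma$, and on this kernel the Hessian of $1-|f|^2$ equals $-2\Hess f_\tau>0$. So $h$ is smooth and $dh$ does not vanish on $\ker df$. Hence $\Phi=(f,h)$ is a local diffeomorphism to the unit sphere of $\C\times\R$, and therefore a diffeomorphism.

The map $\psi$ preserves $|f|$, hence $\Gamma$. By Brouwer's theorem it exchanges the two sides of $\Gamma$. So every geodesic meets $\Gamma$, and its image \eqref{eq:solutions} satisfies $|c_+|+|c_-|=1$. Let $v$ be a unit vector at $x\notin\Gamma$, and put $z=f(x)$ and $u=df(v)-i\eps z$. Then $2c_\pm=z\mp iu$, so
\[
 |z-iu|+|z+iu|=2.
\]
This ellipse, with foci $\pm iz$, is the projection to $\C$ of the round unit tangent circle at $\Phi(x)$. Moreover $i\eps z$ is the projection of $\eps\partial_\theta$. Thus $\Phi$ carries the unit vectors of $F$ to those of $F_\eps$ off $\Gamma$, and everywhere by continuity. This proves Theorem \ref{thm:A}(i) and (ii).

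\section{Katok--Ziller metrics in all dimensions}\label{sec:KZ}

This section is devoted to Theorem \ref{thm:B}. Norms $|\cdot|$ are those of the round metric. We set $\beta=|W|$ and $\ell_j=n(1-a_j^2)$.

\subsection{Volume and symbol}

Along a geodesic of $F$, the function $e^{-ia_jt}z_j$ is a combination of $e^{\pm it}$. Hence $X^2z_j=2ia_jXz_j-(1-a_j^2)z_j$, and Lemma \ref{lem:centered} gives
\begin{equation}\label{eq:linear}
 \Delta^Fz_j=-\ell_jz_j.
\end{equation}
So $\lambda_1\leq n(1-\eps^2)$. For the reverse inequality we need the following.

\begin{lem}\label{lem:symbol}
We have $\Omega^F=(1-\beta^2)^{-(n+1)/2}\,\Omega^{F_0}$. There is a function $P\geq1-\beta^2$, with strict inequality where $W\neq0$, such that, for all covectors $p$ and $q$,
\[
 \sigma(p)\leq P|p|^2,\qquad\text{and}\qquad\sigma(p,q)=P\langle p,q\rangle\quad\text{if } p(W)=0.
\]
\end{lem}

\begin{proof}
The unit vectors at a point are the $u+W$ with $|u|=1$. Take coordinates in which $W=(\beta,0,\dots,0)$, and let $du$ be the uniform probability on $\S^{n-1}$. By \eqref{eq:zermelo}, the ratio $\Omega^F/\Omega^{F_0}$ is the mass of $(1+\beta u_1)^{-n}du$, and $\mu_x$ is the normalization of this measure. The conformal substitution
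\[
 u_1=\frac{y_1-\beta}{1-\beta y_1},\qquad u_i=\frac{\sqrt{1-\beta^2}\,y_i}{1-\beta y_1}\quad(i\geq2)
\]
turns the measure into $(1-\beta^2)^{-(n+1)/2}(1-\beta y_1)\,dy$. This gives $\Omega^F$.

By rotational symmetry, $\sigma$ has an eigenvalue $Q$ in the direction of $W$ and an eigenvalue $P$ on its orthogonal complement, with
\[
 P=n(1-\beta^2)\int\frac{y_2^2\,dy}{1-\beta y_1}=n(1-\beta^2)\int\frac{y_2^2\,dy}{1-\beta^2y_1^2}\geq1-\beta^2.
\]
The inequality is strict if $\beta>0$. By Lemma \ref{lem:centered} the mean of $u$ is $-W$, so $(n-1)P+Q=n\int|u+W|^2d\mu_x=n(1-\beta^2)$. Hence $Q\leq P$.
\end{proof}

Let $\Lambda$ be the linear map which multiplies $z_j$ by $\sqrt{1-a_j^2}$ and fixes the real coordinate, if there is one. Then $|\Lambda x|^2=1-\beta^2$ on $\S^n$. The diffeomorphism $G(x)=\Lambda x/|\Lambda x|$ has Jacobian $\det\Lambda/|\Lambda x|^{n+1}$, so
\begin{equation}\label{eq:push}
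 G_*\Omega^F=\Omega^{F_0}/\det\Lambda.
\end{equation}
This proves the volume formula.

\subsection{The first eigenvalue}

Assume that $\eps>0$. The torus generated by the $\partial_{\theta_j}$ acts by isometries. It is therefore enough to consider an eigenfunction $f$, with eigenvalue $\lambda>0$, such that $\partial_{\theta_j}f=im_jf$ for some $m\in\Z^k$.

\begin{claim}
If $m=0$, then $\lambda>n(1-\eps^2)$.
\end{claim}

\begin{proof}
Take $f$ real. The differential of $G^{-1}$ at $G(x)$ has norm at most $\|\Lambda^{-1}\|\,|\Lambda x|$. Since $df(W)=0$, Lemma \ref{lem:symbol} gives
\[
 (1-\eps^2)\,|d(f\circ G^{-1})|^2\circ G\leq(1-\beta^2)|df|^2\leq\sigma(df).
\]
The last inequality is strict on a non-empty open set. We conclude by \eqref{eq:push} and the Poincar\'e inequality of the round sphere, applied to $f\circ G^{-1}$.
\end{proof}

\begin{claim}
Let $m\neq0$, $|m|=\sum|m_j|$ and $t_j=|m_j|/|m|$. Then $\lambda\geq\sum t_j\ell_j$, and the inequality is strict if $|m|\geq2$.
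\end{claim}

\begin{proof}
We use a maximum principle of Barta type. Indices range over the $j$ with $m_j\neq0$. Let $\rho=\prod|z_j|^{t_j}$. On $\{\rho>0\}$, define
\[
 R_j=d\log|z_j|,\quad T_j=\operatorname{sign}(m_j)\,d\theta_j,\quad R=\sum t_jR_j,\quad T=\sum t_jT_j.
\]
For $i\neq j$ we have $|R_i-R_j|^2=|z_i|^{-2}+|z_j|^{-2}=|T_i-T_j|^2$. As $R_j(W)=0$, Lemma \ref{lem:symbol} gives $\sigma(R_i-R_j)\geq\sigma(T_i-T_j)$. Multiplying by $t_it_j$ and summing over $i<j$, we obtain
\[
 \sum t_j\sigma(R_j)-\sigma(R)\geq\sum t_j\sigma(T_j)-\sigma(T).
\]
By \eqref{eq:linear}, $\Delta^F\log|z_j|=-\ell_j-\sigma(R_j)+\sigma(T_j)$. Therefore
\begin{equation}\label{eq:logrho}
 \Delta^F\log\rho\leq-\sum t_j\ell_j-\sigma(R)+\sigma(T).
\end{equation}

Where $\rho f\neq0$, write locally $f=|f|e^{i\vartheta}$. The form $d\vartheta-|m|T$ vanishes on the torus orbits, so it is $\sigma$-orthogonal to $T$ by Lemma \ref{lem:symbol}. Thus $\sigma(d\vartheta)\geq|m|^2\sigma(T)$, and
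\begin{equation}\label{eq:logf}
 \Delta^F\log|f|\geq-\lambda-\sigma(d\log|f|)+|m|^2\sigma(T).
\end{equation}

The function $f$ vanishes on each $\{z_j=0\}$, so $|f|\leq C\min|z_j|\leq C\rho$. For $0<s<1$, the function $\log|f|-s\log\rho$ therefore has a maximum in $\{\rho f\neq0\}$. At that point $d\log|f|=sR$, and \eqref{eq:logrho} and \eqref{eq:logf} give
\[
 \lambda\geq s\sum t_j\ell_j+(s-s^2)\,\sigma(R)+(|m|^2-s)\,\sigma(T).
\]
The function $\sigma(T)$ has a positive lower bound. Letting $s\to1$ proves the claim.
\end{proof}

The two claims show that $\lambda_1=n(1-\eps^2)$. They also show that, if $\lambda=\lambda_1$, then up to complex conjugation $f$ has the same weight $m$ as some $z_j$ with $a_j=\eps$. On the connected set $\{z_j\neq0\}$, the quotient $g=f/z_j$ is bounded and torus-invariant, and it satisfies $\operatorname{div}_\Omega(|z_j|^2\sigma\,dg)=0$. Let $\chi$ be a cut-off function, equal to $0$ for $|z_j|\leq\delta$ and to $1$ for $|z_j|\geq2\delta$, with $|d\chi|\leq2/\delta$. Testing the equation against $\chi^2\bar g$ gives
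\[
 \int\chi^2|z_j|^2\sigma(dg,d\bar g)\,\Omega\leq4\int|g|^2|z_j|^2\sigma(d\chi)\,\Omega.
\]
The right-hand side tends to $0$ with $\delta$. So $g$ is constant, and Theorem \ref{thm:B} is proved.

\section{Spheres with a small first eigenvalue}\label{sec:examples}

Write $\R^{n+1}=\C^{N+1}\times\R^r$, let $\xi(z,y)=(iz,0)$, and let $\Sigma=\S^n\cap\{y=0\}$. We call a Wiedersehen metric $F_*$ \emph{admissible} if its antipodal map is $-\id$ and it is invariant under $O(r)$ and under the flow of $\xi$. We will deform such metrics by $\eps\xi$ with $\eps$ close to $1$. The volume then concentrates on $\Sigma$, and the problem reduces to one on $\CP^N$.

\subsection{Concentration}

Let $F_*$ be admissible, let $\hat\xi$ be the lift of $\xi$ to $H\S^n$, and let $c=A_*(\hat\xi)$. The range of $c$ over a point is $[-F_*(-\xi),F_*(\xi)]$.

At a global minimum or maximum of $c$ we have $i_{\hat\xi}dA_*=-dc=0$, so $\hat\xi=cX_*$ with $c\neq0$. The corresponding geodesic is $t\mapsto e^{t\xi/c}x$. It first reaches $-x$ at time $\pi$, so $x\in\Sigma$ and $|c|=1$. Conversely, the orbit of $-\xi$ joins any $x\in\Sigma$ to $-x$ in time $\pi$, so $F_*(-\xi)\geq1$ on $\Sigma$. We conclude that $F_*(\pm\xi)\leq1$, and that $1+c$ vanishes exactly on
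\[
 Z=\{-\xi(x)\mid x\in\Sigma\}.
\]

So, for $0\leq\eps<1$, the deformation $F_{*,\eps}$ of $F_*$ by $\eps\xi$ is defined. It is Wiedersehen, with antipodal map $-e^{\pi\eps\xi}$. The Katok--Ziller metric defined by $\eps\xi$ has the same antipodal map, and its first eigenvalue is $n(1-\eps^2)$ by Theorem \ref{thm:B}.

For $x\in\Sigma$, the Hessian of $F_*(x,\cdot)$ at $-\xi(x)$ is non-negative with kernel $\R\xi$. It induces a Riemannian metric $\kappa$ on $\CP^N=\Sigma/\S^1$.

\begin{prop}\label{prop:limit}
If $F_*$ is admissible and $N\geq1$, then
\[
 \limsup_{\eps\to1}\frac{\lambda_1(F_{*,\eps})}{n(1-\eps^2)}\leq\frac{\lambda_1(\CP^N,\kappa)}{2N}.
\]
\end{prop}

\begin{proof}
\textbf{Expansion near $Z$.}
We use $(x,y)\in\Sigma\times\R^r$ as coordinates for the point $(\sqrt{1-|y|^2}\,x,y)$. A direction near $Z$ is represented by $(-\xi+e,\dot y)$, with $e\in T_x\Sigma$ orthogonal to $\xi$. The transverse variable $Y=(e,y,\dot y)$ has dimension $2d$, where $d=N+r$, so that $n-d=N+1$. By $O(r)$-invariance, the $F_*$-norm of this vector is
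\[
 L=1+l(e)+\tfrac12\kappa(e,e)+\tfrac12g|\dot y|^2+b\langle y,\dot y\rangle-\tfrac12h|y|^2+O(|Y|^3).
\]
Here $l$ is linear, and $g>0$, $b$, $h$ are functions on $\CP^N$. Along an orbit of $-\xi$ in $\Sigma$, the Jacobi equation in the $y$-directions decouples, and reads $g\ddot y+hy=0$. Its non-zero solutions that vanish at $0$ must next vanish at $\pi$, so $h=g$. Euler's identity gives $-c=L-e\cdot\partial_eL-\dot y\cdot\partial_{\dot y}L$, hence
\[
 1+c=\tfrac12\big(\kappa(e,e)+g|y|^2+g|\dot y|^2\big)+O(|Y|^3).
\]
Along $Z$, the density of $A_*\wedge dA_*^{n-1}$ is a constant times the determinant $g^r\det\kappa$ of the vertical Hessian. We now change $Y$ linearly so that $1+c=\frac12|Y|^2+O(|Y|^3)$. The density along $Z$ becomes a constant times $\sqrt{\det\kappa}\,dx\,dY$, and $\sqrt{\det\kappa}\,dx$ projects to a multiple of the volume of $\kappa$.

\textbf{The test function.}
Let $f$ be a first eigenfunction of $\kappa$, with mean square $1$. Extend it to a smooth $\xi$-invariant function on $\S^n$ which does not depend on $y$ near $\Sigma$. Then $Xf$ does not depend on $\eps$, and it equals $df(e)/L$ near $Z$.

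Put $\delta=1-\eps$. The weight in \eqref{eq:zermelo} is $(\delta+\eps(1+c))^{-n}$, and we rescale $Y$ by $\sqrt\delta$. As $N\geq1$, the function $(1+|Y|^2)^{1-n}$ is integrable on $\R^{2d}$, so dominated convergence applies near $Z$. There, the weighted integrals of $1$ and of $(Xf)^2$ have orders $\delta^{-N-1}$ and $\delta^{-N}$. The rest of $H\S^n$ contributes $O(1)$. Hence the variance of $f$ for $F_{*,\eps}$ tends to $1$, and
\[
 \frac{\|Xf\|^2}{\delta}\longrightarrow\lambda_1(\kappa)\,\frac{\int Y_1^2(1+|Y|^2/2)^{-n}dY}{\int(1+|Y|^2/2)^{-n}dY}=\frac{\lambda_1(\kappa)}{n-d-1}=\frac{\lambda_1(\kappa)}N.
\]
Since $1-\eps^2\sim2\delta$, the min-max principle concludes.
\end{proof}

\subsection{Projective examples}\label{sec:projective}

We prove the first part of Theorem \ref{thm:C}, using the classical remark that a sum of projective metrics is projective. Take $N=1$, $r=n-3$ and $T>0$. Set $B_\pm(z_1,z_2,y)=(e^{\pm T/2}z_1,e^{\mp T/2}z_2,y)$. Let $F_\pm$ be the pull-back of the round metric by $x\mapsto B_\pm x/|B_\pm x|$, and let $F_*=\frac12(F_++F_-)$. Half great circles have length $\pi$ and are minimizing for both $F_\pm$, hence for $F_*$. So $F_*$ is admissible.

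The metric $\kappa$ is the average of two M\"obius images of the Fubini--Study metric. Writing $z_1/z_2=e^{s+i\theta}$, we have
\[
 \kappa=\frac18\left(\frac1{\cosh^2(s-T)}+\frac1{\cosh^2(s+T)}\right)(ds^2+d\theta^2).
\]
The function $\max(-1,\min(1,s/T))$ has mean zero and Dirichlet energy $4\pi/T$. The integral of its square is at least $\pi/2$. So $\lambda_1(\kappa)\leq8/T$, and Proposition \ref{prop:limit} gives the result for $T$ large.

\subsection{Examples of constant curvature}

We build admissible metrics of curvature $1$ by prescribing their geodesics. For a $2\pi$-periodic function, $\av$ denotes the mean and $\H$ the Hilbert transform, given by $\H e^{ikt}=-i\operatorname{sign}(k)e^{ikt}$. On $\R^{n+1}$-valued functions, $\H$ acts componentwise.

\begin{prop}\label{prop:twist}
Let $w\in C^\infty(\S^n)$ be invariant under $\xi$ and $O(r)$. Assume that $|\nabla w|\leq\tau<1$, and that
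\[
 \big|\av\nabla^2w_{\gamma(t)}(e,e)\big|<1-\tau
\]
for every unit speed great circle $\gamma$ and every unit vector $e$ orthogonal to its plane. Then the curves
\[
 \tilde\gamma(t)=e^{s(t)\xi}\gamma(t),\qquad s=\H(w\circ\gamma),
\]
are the unit speed geodesics of an admissible metric $F_*$ of constant flag curvature $1$. For $e$ tangent to $\Sigma$ and orthogonal to $\xi$,
\begin{equation}\label{eq:kappa}
 \kappa(e,e)=|e|^2-\tfrac12\big(\nabla^2w(e,e)+\nabla^2w(ie,ie)\big).
\end{equation}
\end{prop}

\begin{rem}
The use of the Hilbert transform is suggested by the holomorphic discs of LeBrun and Mason \cite{LM}. On $\S^2$, rotationally symmetric metrics of curvature $1$ were obtained from Zoll surfaces in \cite{KSS}, following Bryant \cite{Bry02}.
\end{rem}

\begin{proof}
\textbf{Variation fields.}
Identify the round unit tangent bundle with the space $\mathcal G$ of unit speed great circles. Let $A_0$ be its contact form and $X_0$ its Reeb field. A tangent vector at $\gamma$ is a Jacobi field $J$, which is a combination of $\cos t$ and $\sin t$ with coefficients in $\R^{n+1}$. We have $A_0(J)=\langle\gamma',J\rangle$.

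Extend $w$ homogeneously of degree $0$, and set $G=\H(\nabla w\circ\gamma)$. As $w$ is even, $\nabla w\circ\gamma$ has only odd frequencies. For $k$ odd, $e^{\pm it}\H e^{ikt}-\H e^{i(k\pm1)t}$ is constant. Hence
\[
 b(J):=\langle G,J\rangle-\H\big(dw(J)\big)
\]
does not depend on $t$, and defines a $1$-form $b$ on $\mathcal G$. Averaging in $t$ gives
\begin{equation}\label{eq:b}
 b(J)=\av\langle G,J\rangle=-\av dw(\H J).
\end{equation}
In particular $b(\gamma')=0$, because $\H\gamma'=\gamma$. As $dw(\xi)=0$, the function $\langle G,\xi\rangle$ equals the constant $B=b(\xi)$, and $|B|\leq\tau$. So the linear maps
\[
 J\mapsto J^\sharp=J+b(J)\xi\qquad\text{and}\qquad L(t)\colon u\mapsto e^{s(t)\xi}\big(u+\langle G(t),u\rangle\xi\big)
\]
are invertible, the latter from $T_{\gamma(t)}\S^n$ to $T_{\tilde\gamma(t)}\S^n$. When $\gamma$ varies in the direction $J^\sharp$, the variation field of $\tilde\gamma$ is
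\begin{equation}\label{eq:variation}
 e^{s\xi}\big(J+b(J)\xi+\H(dw(J))\,\xi\big)=LJ.
\end{equation}
In particular $\tilde\gamma'=L\gamma'$.

\textbf{The contact form.}
Define $\Phi\colon\mathcal G\to T^*\S^n$ by sending $\gamma$ to the covector $\langle\gamma'(0),L(0)^{-1}\,\cdot\,\rangle$ at $\tilde\gamma(0)$. Let $\tilde A$ be the pull-back of the Liouville form $p\,dx$. By \eqref{eq:variation}, $\tilde A(J^\sharp)=A_0(J)$, that is,
\[
 \tilde A=A_0-\tilde c\,b,\qquad\text{where }\tilde c=\frac{A_0(\xi)}{1+B}=\tilde A(\xi).
\]
This form is invariant under $X_0$ and $\xi$, and $\tilde A(X_0)=1$. Hence $i_{X_0}d\tilde A=0$ and $i_\xi d\tilde A=-d\tilde c$.

For $e\neq0$ orthogonal to the plane of $\gamma$, let $J_1=e\sin t$ and $J_2=e\cos t$. Then $\H J_2=J_1$ and $\H J_1=-J_2$, so differentiating \eqref{eq:b} gives $db(J_1,J_2)=-\av\nabla^2w(e,e)$. Therefore
\begin{equation}\label{eq:q}
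 q(e):=d\tilde A(J_1^\sharp,J_2^\sharp)=(d\tilde A+d\tilde c\wedge b)(J_1,J_2)=|e|^2+\tilde c\,\av\nabla^2w(e,e).
\end{equation}
This is positive, since $|\tilde c|\leq1/(1-\tau)$.

As $e$ varies, the $J_1^\sharp$ and the $J_2^\sharp$ span complementary subspaces of $\ker\tilde A$. By \eqref{eq:variation}, $d\Phi$ maps the first one to vertical vectors, so it is isotropic. By \eqref{eq:q}, it pairs non-degenerately with the second. So $\tilde A$ is a contact form, with Reeb field $X_0$.

\textbf{The metric.}
It follows that the map induced by $\Phi$, from $\mathcal G$ to the bundle of cotangent rays, is a local diffeomorphism. It has degree one, as we see by scaling $w$ to $0$. So it is a diffeomorphism, and $\Phi(\mathcal G)=\{H=1\}$ for a positive Hamiltonian $H$, homogeneous of degree one and smooth off the zero section. The map $\Phi$ carries $X_0$ to the Hamiltonian field of $H$, so $\partial H/\partial p=\tilde\gamma'(0)$ at $\Phi(\gamma)$.

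The vectors $\delta p=d\Phi(J_1^\sharp)$ fill the tangent space to the fiber of $\{H=1\}$. By \eqref{eq:variation}, the corresponding variation of $\tilde\gamma'(0)$ is $L(0)e$, which is also the projection of $d\Phi(J_2^\sharp)$ to $T\S^n$. Hence
\[
 \frac{\partial^2H}{\partial p^2}(\delta p,\delta p)=\delta p\big(L(0)e\big)=q(e)>0.
\]
So $H$ is dual to a Finsler metric $F_*$, whose unit speed geodesics are the $\tilde\gamma$. The vertical Hessian of $F_*$ at $\tilde\gamma'(0)$ takes the value $q(e)$ on $L(0)e$.

\textbf{The curvature.}
The fields $E=Le$ span the normal space of $\tilde\gamma$. By \eqref{eq:variation}, both $E\cos t$ and $E\sin t$ are Jacobi fields. Writing $\mathcal R$ for the Jacobi endomorphism, the two Jacobi equations give $E'=0$ and $\mathcal RE=E$. So the flag curvature is $1$. As $s$ is $\pi$-periodic, the antipodal map is $-\id$. The construction is equivariant, so $F_*$ is admissible.

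Finally, let $\gamma(t)=e^{-it}x$ with $x\in\Sigma$. Then $\tilde\gamma=\gamma$ and $\xi=-\gamma'$, so $B=0$ and $\tilde c=-1$. Moreover $L(0)e=e$ modulo $\xi$, and $\nabla^2w_{\gamma(t)}(e,e)=\nabla^2w_x(e^{it}e,e^{it}e)$. So \eqref{eq:q} gives \eqref{eq:kappa}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:C}]
Let $k=\lfloor(n+1)/4\rfloor$ and $N=2k-1$, and write $z=(z',z'')\in\C^k\times\C^k$. Put $u=|z'|^2-|z''|^2=\langle Dx,x\rangle$, where $D$ is symmetric and $\|D\|=1$. Fix $\nu\in(0,1)$, and let $w=\phi(u)$ with
\[
 \phi'(u)=\frac\nu7\sin\frac{7(1-\nu)u}{2\nu}.
\]
Thus $|\phi'|\leq\nu/7$ and $|\phi''|\leq\phi''(0)=(1-\nu)/2$. We have $|\nabla u|\leq2$ and $\nabla^2u(e,e)=2\langle De,e\rangle-2u|e|^2$. For a unit vector $e$ orthogonal to the plane of $\gamma$, we also have $\av du(e)^2=4\av\langle De,\gamma\rangle^2\leq2$. Since $\nabla^2w=\phi''du^2+\phi'\nabla^2u$, we get
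\[
 |\nabla w|\leq\frac{2\nu}7,\qquad|\av\nabla^2w(e,e)|\leq1-\nu+\frac{4\nu}7<1-\frac{2\nu}7.
\]
So Proposition \ref{prop:twist} applies in every dimension, with the same $\phi$.

Set $U(u)=u-2(1-u^2)\phi'(u)$. At a point of $\Sigma$ with $|u|<1$, the orthogonal complement of $\xi$ is the sum of the line $\C\nabla u$ and of the Hermitian complements of $z'$ and $z''$ in the two factors. By \eqref{eq:kappa}, these are eigenspaces of $\kappa$, with respective eigenvalues
\[
 U',\qquad\frac{1+U}{1+u},\qquad\frac{1-U}{1-u}.
\]
In particular $U$ is an increasing bijection of $[-1,1]$, with $U(0)=0$ and $U'(0)=\nu$.

For the Fubini--Study volume, the law of $u$ is proportional to $(1-u^2)^{k-1}du$. So, for the volume of $\kappa$, the law of $U$ is proportional to $(1-U^2)^{k-1}dU$. It has mean $0$ and variance $1/(2k+1)$, and it concentrates at $0$ as $k\to\infty$. The mean of $|dU|_\kappa^2=4(1-u^2)U'$ therefore tends to $4\nu$. Hence
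\[
 \frac{\lambda_1(\CP^N,\kappa)}{2N}\leq\frac{(2k+1)(4\nu+o(1))}{2(2k-1)}=2\nu+o(1).
\]
We choose $\nu<\eta/2$ and apply Proposition \ref{prop:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(iii)]
Take $N=0$, $r=1$ and $w=\nu y^2$, with $\nu>0$ small. The height $y$ is the same on $\tilde\gamma$ as on $\gamma$, so $X^2y=-y$ and $\Delta^{F_*}y=-2y$. The antipodal map is $-\id$, so Section \ref{sec:S2} gives $\vol_\Omega=4\pi$ and $\lambda_1=2$. At a point of the equator, the unit vectors $\tilde\gamma'$ are
\[
 (\cos a-\nu\sin^2a)\,\xi+\sin a\;\partial_y,\qquad a\in\R.
\]
This curve is not an ellipse, since the midpoints of its chords parallel to $\xi$ lie on a parabola. So $F_*$ is not a Katok--Ziller metric.
\end{proof}

\section{Reversible metrics of positive curvature}

We end with the proof of Theorem \ref{thm:D}.

\subsection{Vertical derivatives}

The tangent space to $H_xM$ at $v$ is the orthogonal complement $v^\perp$ for the fundamental tensor $g_v$. We write $\langle\cdot,\cdot\rangle$ for $g_v$, and $\nabla^{\mathrm v}$ for the corresponding gradient along the fibers.

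The norm $F(x,\cdot)$ is the support function of the dual unit ball, and $\mu_x$ is the normalized cone measure of that convex body. The Dirichlet form of its Hilbert--Brunn--Minkowski operator is $\frac1{n-1}\int|\nabla^{\mathrm v}u|^2d\mu_x$. We need two facts about this operator, for which we refer to \cite[Sections 3--5]{KM}.

First, linear functions are eigenfunctions for the eigenvalue $1$, as Hilbert showed. That is, for every $u$ and every linear form $l$,
\begin{equation}\label{eq:hilbert}
 \int\langle\nabla^{\mathrm v}u,\nabla^{\mathrm v}l\rangle\,d\mu_x=(n-1)\int ul\,d\mu_x.
\end{equation}
Second, suppose that $F$ is reversible. The logarithmic Brunn--Minkowski inequality in $\R^n$ implies that, for every even $u$ of mean zero,
\begin{equation}\label{eq:even}
 \int|\nabla^{\mathrm v}u|^2d\mu_x\geq n\int u^2d\mu_x.
\end{equation}
For $n=2$, \eqref{eq:even} therefore holds by \cite{BLYZ}.

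\subsection{A Bochner formula}

\begin{prop}\label{prop:bochner}
Let $F$ be any Finsler metric on $M$, with Jacobi endomorphism $\mathcal R$. For a real $f\in C^\infty(M)$, set $h=\nabla^{\mathrm v}Xf$ and $u=X^2f-\frac1n\Delta^Ff$. Then
\[
 \frac{n-1}{n^2}\|\Delta^Ff\|^2=\int\langle\mathcal Rh,h\rangle\,d\mu+\frac34\|\nabla^{\mathrm v}u\|^2-(n-1)\|u\|^2.
\]
\end{prop}

\begin{rem}
This is an instance of the Pestov identity, applied to $Xf$; see \cite{DP} for that identity in the Finsler setting. We give a direct proof.
\end{rem}

\begin{proof}
Primes denote covariant derivatives along geodesics. The vector $h(v)$ represents the restriction of $df$ to $v^\perp$. For $e\in v^\perp$, let $J$ be the Jacobi field with $J(0)=0$ and $J'(0)=e$. Then
\[
 \langle\nabla^{\mathrm v}(f\circ\varphi^t),e\rangle=df(J(t))=\langle h(\varphi^tv),J(t)\rangle.
\]
In a parallel frame, $J(t)=te-\frac{t^3}6\mathcal Re+O(t^4)$. Comparing the coefficients of $t^2$ and $t^3$ gives
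\[
 \nabla^{\mathrm v}X^2f=2h',\qquad\nabla^{\mathrm v}X^3f=3h''-\mathcal Rh.
\]
We apply \eqref{eq:hilbert} to $X^3f$ and the linear function $Xf$, integrate over $M$, and integrate by parts along the flow. This gives
\[
 (n-1)\|X^2f\|^2=3\|h'\|^2+\int\langle\mathcal Rh,h\rangle\,d\mu.
\]
Finally $2h'=\nabla^{\mathrm v}u$, and $\|X^2f\|^2=n^{-2}\|\Delta^Ff\|^2+\|u\|^2$ because $u$ has mean zero on each fiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $f$ be a first eigenfunction with $\|f\|=1$. By \eqref{eq:hilbert}, $\|h\|^2=(n-1)\|Xf\|^2=(n-1)\lambda_1/n$. As $F$ is reversible, $u$ is even on each fiber. Proposition \ref{prop:bochner} and \eqref{eq:even} give
\[
 \frac{n-1}{n^2}\,\lambda_1(\lambda_1-n)\geq\int\langle(\mathcal R-\id)h,h\rangle\,d\mu+\Big(1-\frac n4\Big)\|u\|^2.
\]
For $n\leq4$ the right-hand side is non-negative, so $\lambda_1\geq n$.

Suppose that $n=2$ and $\lambda_1=2$. Then the flag curvature is $1$ wherever $h\neq0$. The set $\{df\neq0\}$ is dense by unique continuation, and over each of its points $h$ vanishes in only two directions. So the flag curvature is identically $1$. A reversible metric of flag curvature $1$ on $\S^2$ is round, by Bryant's theorem \cite{Bry06}. Thus $M$ is the round sphere or the round projective plane, and the latter has $\lambda_1=6$.
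\end{proof}

\end{document}
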